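# Sums of Gaussians and product states: an exponential lower bound in $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the approximation of a tensor power $\psi^{\otimes n}$ by linear combinations of $k$ Gaussians with arbitrary complex means and covariance matrices. For every non-Gaussian $\psi\in L^2(\mathbb R^d)$, we prove that the squared correlation between $\psi^{\otimes n}$ and any such combination is at most $Ck\theta^n$, with $\theta<1$. The approximate Gaussian rank of the tensor powers of every non-Gaussian bosonic pure state therefore grows exponentially. No bound on the coefficients, the squeezing or the energy is required. For $n$ single photons, the bound reads $2k(4/5)^n$. The result extends to polynomial prefactors and, for Schwartz $\psi$, to exponentials of polynomials of any fixed degree.

**Keywords:** Gaussian rank, $L^2$ approximation, Cauchy–Schwarz inequality, signed Gaussian mixture, shifted partial derivatives.

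## 1. Introduction

Linear combinations of Gaussians are widely used to represent functions of many variables, because their products, integrals and Fourier transforms are explicit. They appear as mixture models in statistics, as correlated basis functions in quantum chemistry [11], and as wave packets in semiclassical dynamics [7]. In each case one writes

$$f=\sum_{j=1}^k c_je^{q_j},\tag{1.1}$$

where the $q_j$ are quadratic polynomials. The number $k$ of terms determines the cost of the representation.

In quantum optics, the smallest $k$ that achieves a given accuracy is called the approximate Gaussian rank. It governs the classical simulation algorithms of Dias and König [5] and of Hahn, Takagi, Ferrini and Yamasaki [8]. See also Marshall and Anand [10] for coherent states. These works give exponential upper bounds for tensor powers of standard non-Gaussian states. To our knowledge, it has remained open whether exponentially many terms are necessary at a fixed error.

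Lower bounds are available in neighbouring settings. When all the Gaussians have the identity covariance, the number of terms is related to a Schmidt rank after a beam splitter [15]. Cottier and Chabaud [4] proved a superpolynomial bound on this coherent-state rank for $n$ single photons. Reardon-Smith [14] obtained exponential bounds for it, and for the fermionic Gaussian rank. We quote the preprints [4, 14] from memory, and no proof below depends on them. In algebraic complexity, Kayal [9] showed that $z_1\cdots z_n$ is not a sum of subexponentially many powers of quadratic polynomials, a statement about exact representations.

Two features make the problem with free covariances harder. First, the Gaussians in (1.1) may be correlated across all coordinates and arbitrarily squeezed. Second, they may nearly coincide while their coefficients blow up. For instance, $xe^{-x^2/2}$ is a limit of sums of two Gaussians. A bound on the overlap between the target and one Gaussian therefore gives no control on $k$.

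In this paper, we prove that for every non-Gaussian unit vector $\psi\in L^2(\mathbb R^d)$ there exist $C<\infty$ and $\theta<1$ such that

$$|\langle\psi^{\otimes n},f\rangle|^2\le C\,k\,\theta^n\,\|f\|^2\tag{1.2}$$

for all $n$, all $k$ and all $f$ of the form (1.1). For the single-photon state $e_1(x)\propto xe^{-x^2/2}$, we obtain

$$|\langle e_1^{\otimes n},f\rangle|^2\le 2k\,(4/5)^n\,\|f\|^2.\tag{1.3}$$

The dimension count in the proof is that of the method of shifted partial derivatives [9, 12]. The additional ingredient is a choice of test functions for which the resulting matrix is controlled by $\|f\|$ with constant exactly one. This is what allows a fixed error in any dimension.

Section 2 gives a general refinement of the Cauchy–Schwarz inequality. The lower bounds on $k$ are stated in Section 3, and Section 4 contains upper bounds and a case of equality. A discussion follows in Section 5. The main proofs are in Section 6 and the remaining ones in Appendix A.

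**Notation.** All functions are complex valued. The inner product $\langle\cdot,\cdot\rangle$ of $L^2$ is antilinear in its first argument, and $\|\cdot\|$ is the associated norm. For a differential operator $P$ with polynomial coefficients, $P^\dagger$ is its formal adjoint. If $f\in L^2$, then $Pf$ is a tempered distribution, and $\langle\varphi,Pf\rangle=\langle P^\dagger\varphi,f\rangle$ for every Schwartz function $\varphi$. The Hilbert–Schmidt norm is written $\|\cdot\|_{\rm HS}$.

## 2. A preliminary refinement of the Cauchy–Schwarz inequality

### 2.1. Setting and dimension count

A *Gaussian* on $\mathbb R^N$ is a function $e^q\in L^2(\mathbb R^N)$, where $q$ is a complex polynomial of degree at most 2. For integers $k\ge1$, $s\ge0$ and $\delta\ge2$, we set

$$\mathcal E^\delta_{k,s}(N)=\Big\{f\in L^2(\mathbb R^N):\ f=\sum_{j=1}^kp_je^{q_j},\ \deg p_j\le s,\ \deg q_j\le\delta\Big\},$$

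where the $p_j$ and $q_j$ are complex polynomials. We write $\mathcal G_{k,s}(N)\subset\mathcal E^2_{k,s}(N)$ for the subset obtained when every $e^{q_j}$ is a Gaussian. Thus (1.1) describes $\mathcal G_{k,0}(N)$.

For a unit vector $\Psi\in L^2(\mathbb R^N)$ and $\varepsilon\in[0,1)$, the approximate Gaussian rank is

$$R_\varepsilon(\Psi)=\inf\{k:\ \operatorname{dist}(\Psi,\mathcal G_{k,0}(N))\le\varepsilon\}.$$

The value $\varepsilon=0$ gives the border rank. Since $\mathcal G_{k,0}(N)$ is stable under scalar multiplication,

$$\operatorname{dist}(\Psi,\mathcal G_{k,0}(N))^2=1-\sup_{f\in\mathcal G_{k,0}(N)\setminus\{0\}}\frac{|\langle\Psi,f\rangle|^2}{\|f\|^2}.\tag{2.1}$$

Given $\delta$, we assign weight $1$ to each multiplication operator $x_i$ and weight $\delta-1$ to each derivative $\partial_i$. An operator has *weight at most $r$* if it is a linear combination of products of these operators, each product having total weight at most $r$.

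**Lemma 2.1.** *For $f\in\mathcal E^\delta_{k,s}(N)$, the space $\{Pf:\ P\text{ has weight at most }r\}$ has dimension at most $k\binom{N+r+s}{N}$.*

*Proof.* Applied to $pe^q$, the operator $x_i$ raises the degree of $p$ by one, and $\partial_i$ raises it by at most $\delta-1$. Hence $Pf=\sum_j\tilde p_je^{q_j}$ with $\deg\tilde p_j\le r+s$. ∎

### 2.2. Test systems and main inequality

**Definition 2.1.** Let $\psi\in L^2(\mathbb R^d)$ be a unit vector and let $t\in(0,1)$. A *test system* for $\psi$ with parameters $(t,Z,\Lambda)$ is a finite or countable family $(w(a),P_a,\varphi_a,\tau_a)_{a\in I}$. Here $w(a)\ge0$ is an integer, $P_a$ is an operator of weight at most $w(a)$, $\varphi_a$ is a Schwartz function, and $\tau_a>0$. We require that $Z=\sum_at^{w(a)}$ be finite and that, with $\pi_a=t^{w(a)}/Z$,

$$\psi=\sum_{a\in I}\pi_aP_a^\dagger\varphi_a\quad\text{(absolute convergence in }L^2),\tag{2.2}$$

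$$\sum_{a,b\in I}\pi_b\frac{\tau_a}{\tau_b}\,|\langle P_b^\dagger\varphi_a,g\rangle|^2\le\Lambda\|g\|^2\quad\text{for all }g\in L^2(\mathbb R^d).\tag{2.3}$$

Condition (2.2) expresses $\langle\psi,g\rangle$ as a weighted trace of the matrix $(\langle\varphi_a,P_bg\rangle)_{a,b}$. Condition (2.3) bounds a weighted Hilbert–Schmidt norm of the same matrix.

**Theorem 2.1.** *Let $\psi_1,\dots,\psi_n\in L^2(\mathbb R^d)$ have test systems with parameters $(t,Z_i,\Lambda_i)$, for the same $t$ and $\delta$. Then every $f\in\mathcal E^\delta_{k,s}(nd)$ satisfies*

$$|\langle\psi_1\otimes\dots\otimes\psi_n,f\rangle|^2\le\frac{k\,t^{-s}}{1-t}\ \prod_{i=1}^n\frac{\Lambda_i}{(1-t)^dZ_i}\ \|f\|^2.$$

The proof is in Section 6.1. It remains to construct test systems with $\Lambda<(1-t)^dZ$.

## 3. Lower bounds on the number of terms

### 3.1. Assumptions

Throughout, $\psi$ is a unit vector of $L^2(\mathbb R^d)$. We use one of the two following conditions.

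**Assumption $(\mathbf H_{\mathcal G})$.** *The function $\psi$ is not a Gaussian.*

**Assumption $(\mathbf H_\delta)$.** *The function $\psi$ is Schwartz and is not of the form $e^q$ with $\deg q\le\delta$.*

The first condition is clearly necessary for (1.2). It involves neither moments nor smoothness. It covers the excited Fock states, cat states, cubic phase states and finite-energy grid states.

### 3.2. Decay of the correlation

**Theorem 3.1.** *Under $(\mathbf H_{\mathcal G})$, there exist $t,\theta\in(0,1)$, depending only on $\psi$, such that for all $n,k\ge1$, $s\ge0$ and $f\in\mathcal G_{k,s}(nd)$,*

$$|\langle\psi^{\otimes n},f\rangle|^2\le\frac{k\,t^{-s}}{1-t}\,\theta^n\,\|f\|^2.\tag{3.1}$$

*In particular, $R_\varepsilon(\psi^{\otimes n})\ge(1-\varepsilon^2)(1-t)\,\theta^{-n}$ for every $\varepsilon\in[0,1)$.*

The last assertion follows from (2.1). The bound on $k$ remains exponential if one only asks for a squared correlation $e^{-cn}$, or if one allows prefactors of degree $cn$, for a small enough $c>0$.

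**Theorem 3.2.** *Under $(\mathbf H_\delta)$, there exist $t,\theta\in(0,1)$, depending only on $\psi$ and $\delta$, such that (3.1) holds for all $n,k,s$ and all $f\in\mathcal E^\delta_{k,s}(nd)$.*

Let $(e_j)_{j\ge0}$ be the orthonormal Hermite functions on $\mathbb R$. For $e_1$ the constants can be made explicit.

**Theorem 3.3.** *For all $n,k\ge1$, $s\ge0$ and $f\in\mathcal E^2_{k,s}(n)$,*

$$|\langle e_1^{\otimes n},f\rangle|^2\le2^{s+1}\,k\,(4/5)^n\,\|f\|^2.$$

These theorems are proved in Sections 6.3, 6.2 and 6.4, respectively.

**Remark 3.1.** Let $p$ be a non-Gaussian probability density in $L^2(\mathbb R^d)$, and apply Theorem 3.1 to $p/\|p\|$. Approximating $p^{\otimes n}$ with any fixed relative $L^2$ error smaller than one then requires exponentially many Gaussian components, even when negative weights are allowed.

## 4. Upper bounds and a case of equality

The next proposition shows that exponential growth is the right order.

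**Proposition 4.1.**

(i) *If $\psi$ is Schwartz, there exists $\xi<\infty$ such that $R_\varepsilon(\psi^{\otimes n})\le\lceil\xi^{2n}/\varepsilon^2\rceil$ for all $\varepsilon\in(0,1)$.*

(ii) *For all $\varepsilon\in[0,1)$,*

$$\frac{1-\varepsilon^2}{2}\Big(\frac54\Big)^n\le R_\varepsilon(e_1^{\otimes n})\le2^{\lceil n/2\rceil}.$$

(iii) *If $\psi$ is a sum of $m$ pairwise non-proportional Gaussians, then $R_0(\psi^{\otimes n})=m^n$.*

Item (i) is Maurey's sampling argument [13], which also underlies the sparsification in [8]. Together with Theorem 3.1, it gives $\log R_\varepsilon(\psi^{\otimes n})\asymp n$ as $n\to\infty$, for every non-Gaussian Schwartz function $\psi$ and every fixed $\varepsilon\in(0,1)$. The proof is in Appendix A.2.

## 5. Discussion

### 5.1. Related work on rank methods

The spaces in Lemma 2.1 are those of Bernstein's filtration of the Weyl algebra [2], and they play the role of Kayal's shifted partial derivatives [9]. Comparing their dimensions is enough to treat exact decompositions and their limits, as in Proposition 4.1(iii). It does not by itself tolerate a fixed error, since the operators involved are unbounded and their amplification of the error compounds over the $n$ factors.

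Our passage from rank to correlation uses the classical inequality $|\operatorname{tr}M|^2\le\operatorname{rank}(M)\|M\|_{\rm HS}^2$, familiar from the study of perturbed identity matrices [1]. As we recall it, the fermionic bound of [14] is also linear in the fidelity. In the bosonic case, conditions (2.2) and (2.3) deal with the unbounded operators, and the Gaussian windows of Section 6.3 remove all regularity assumptions.

### 5.2. Scope of the results

Gaussian unitaries preserve $\mathcal G_{k,0}$. Proposition 4.1(ii) therefore also applies to the state obtained by sending $n$ single photons through any $n$-mode interferometer. The results bound the size of Gaussian decompositions, the bosonic counterpart of stabilizer decompositions [3]. They say nothing about other simulation methods.

We do not determine the exact growth rate for single photons, which lies between $5/4$ and $\sqrt2$. We also do not know whether the Schwartz condition can be dropped from Theorem 3.2 when $\delta\ge3$.

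## 6. Proofs of the lower bounds

### 6.1. Proof of Theorem 2.1

Let $N=nd$. For a multi-index $a=(a_1,\dots,a_n)$, define $P_a$ and $\varphi_a$ as tensor products, $w(a)$ as a sum, and $\tau_a$ as a product, using the $i$-th test system in the $i$-th factor. Set $Z=\prod_iZ_i$ and $\pi_a=t^{w(a)}/Z$. The operator $P_a$ has weight at most $w(a)$.

For each $r\ge0$, only finitely many $a$ satisfy $w(a)=r$, because $Z<\infty$. Consider the square matrix

$$M_r=\Big(\sqrt{\tau_a/\tau_b}\;\langle\varphi_a,P_bf\rangle\Big)_{w(a)=w(b)=r}.$$

Up to a scalar factor, its column $b$ is the image of $P_bf$ under a linear map that does not depend on $b$. By Lemma 2.1,

$$\operatorname{rank}M_r\le k\binom{N+r+s}{N}.\tag{6.1}$$

Taking the tensor product of the identities (2.2) gives

$$\langle\psi_1\otimes\dots\otimes\psi_n,f\rangle=\sum_{r\ge0}\frac{t^r}{Z}\operatorname{tr}M_r.$$

The modulus of a trace is at most the sum of the singular values, so $|\operatorname{tr}M_r|\le(\operatorname{rank}M_r)^{1/2}\|M_r\|_{\rm HS}$. The Cauchy–Schwarz inequality then yields

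$$|\langle\psi_1\otimes\dots\otimes\psi_n,f\rangle|^2\le\Big(\sum_r\frac{t^r}{Z}\operatorname{rank}M_r\Big)\Big(\sum_r\frac{t^r}{Z}\|M_r\|_{\rm HS}^2\Big).\tag{6.2}$$

By (6.1), the first factor is at most

$$\frac{k\,t^{-s}}{Z}\sum_{l\ge0}t^l\binom{N+l}{N}=\frac{k\,t^{-s}}{Z\,(1-t)^{N+1}}.$$

For the second factor, define $T_i:L^2(\mathbb R^d)\to\ell^2(I_i\times I_i)$ from the $i$-th test system by

$$(T_ig)_{a,b}=\sqrt{\pi_b\tau_a/\tau_b}\;\langle P_b^\dagger\varphi_a,g\rangle.\tag{6.3}$$

Condition (2.3) means that $\|T_i\|^2\le\Lambda_i$. The second factor in (6.2) is the part of $\|(T_1\otimes\dots\otimes T_n)f\|^2$ indexed by the pairs with $w(a)=w(b)$. It is therefore at most $\prod_i\Lambda_i\,\|f\|^2$. ∎

### 6.2. Proof of Theorem 3.2

By Theorem 2.1, it suffices to prove the following statement.

**Proposition 6.1.** *Under $(\mathbf H_\delta)$, for every small enough $t>0$, the function $\psi$ has a finite test system with $\Lambda=1$ and $(1-t)^dZ>1$. One of its indices, denoted $0$, has $P_0=\mathrm{Id}$.*

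*Proof.*

**One additional direction.** The functions $x^\gamma\psi$, $|\gamma|\le\delta-1$, are linearly independent, because a nonzero polynomial vanishes only on a null set.

Suppose that every $\partial_i\psi$ belongs to their span, say $\nabla\psi=\psi B$ with $B$ a vector of polynomials of degree at most $\delta-1$. Solving the linear differential equation along rays gives

$$\psi(x)=\psi(0)\exp\Big(\int_0^1x\cdot B(ux)\,du\Big).$$

This contradicts $(\mathbf H_\delta)$. We may thus fix $i$ such that $\partial_i\psi$ lies outside the span.

List the operators $x^\gamma$, $|\gamma|\le\delta-1$, by increasing degree, and append $\partial_i$. Denote their weights by $w(0)=0,w(1),\dots,w(J)$. The Gram–Schmidt procedure produces operators $Q_0=\mathrm{Id},Q_1,\dots,Q_J$, with $Q_a$ of weight at most $w(a)$, such that the functions $Q_a\psi$ are orthonormal. As $t\to0$,

$$Z=\sum_{a=0}^Jt^{w(a)}=(1-t)^{-d}+t^{\delta-1}+O(t^\delta).$$

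Hence $(1-t)^dZ=1+t^{\delta-1}+O(t^\delta)>1$ for small $t$.

**Exact normalization.** For $a,b\ge1$, set

$$\varphi_a=Q_a\psi,\qquad c_b=-\frac{1}{\pi_0-\pi_b}\sum_{a'\ge1}\pi_{a'}\langle\varphi_{a'},Q_{a'}Q_b\psi\rangle,\qquad P_b=Q_b-c_b\,\mathrm{Id}.$$

Finally, put $P_0=\mathrm{Id}$ and

$$\varphi_0=\frac1{\pi_0}\Big(\psi-\sum_{a\ge1}\pi_aP_a^\dagger\varphi_a\Big).$$

Then (2.2) holds by construction. We claim that

$$\langle\varphi_a,P_b\psi\rangle=\mathbf 1_{a=b}\qquad(0\le a,b\le J).\tag{6.4}$$

For $a\ge1$, this follows from orthonormality. For $a=b=0$, we have

$$\pi_0\langle\varphi_0,\psi\rangle=1-\sum_{a\ge1}\pi_a=\pi_0.$$

For $a=0$ and $b\ge1$, we use $\langle\psi,Q_b\psi\rangle=0$ and the definition of $c_b$:

$$\pi_0\langle\varphi_0,Q_b\psi\rangle=-\sum_{a'\ge1}\pi_{a'}\langle\varphi_{a'},(Q_{a'}-c_{a'})Q_b\psi\rangle=(\pi_0-\pi_b)c_b+\pi_bc_b=\pi_0c_b.$$

Thus $\langle\varphi_0,P_b\psi\rangle=c_b-c_b=0$, which proves (6.4).

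**Control of the norm.** Take $\tau_0=1$ and $\tau_a=\sqrt t$ for $a\ge1$, and let $T$ be the operator (6.3). By (6.4), $T\psi$ is the diagonal matrix with entries $\sqrt{\pi_a}$. For every $g\in L^2$, identity (2.2) then gives

$$\langle T\psi,Tg\rangle=\sum_a\pi_a\langle P_a^\dagger\varphi_a,g\rangle=\langle\psi,g\rangle.$$

Therefore $T^*T\psi=\psi$, and the self-adjoint operator $T^*T$ preserves $\psi^\perp$.

We now bound $T$ on $\psi^\perp$. As $t\to0$, we have $\pi_a\le t$ for $a\ge1$, $\pi_0=1-O(t)$ and $c_b=O(t)$. Hence $\varphi_0=\psi+O(t)$ in every Schwartz seminorm, and all the norms $\|P_b^\dagger\varphi_a\|$ stay bounded.

If $g\perp\psi$, then $|(Tg)_{0,0}|=O(t)\|g\|$. For every other pair $(a,b)$, we have $\pi_b\tau_a/\tau_b\le\sqrt t$. It follows that

$$\|Tg\|^2\le C\sqrt t\,\|g\|^2\qquad(g\perp\psi),$$

with $C$ independent of $t$. For small $t$, we conclude that $\|T\|=1$, which is (2.3) with $\Lambda=1$. ∎

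### 6.3. Proof of Theorem 3.1

Here $\delta=2$. We reduce the problem to Schwartz functions by means of Gaussian windows. Let $G(x)=\pi^{-N/4}e^{-|x|^2/2}$ on $\mathbb R^N$, and let $D=-i\nabla$. For $u=(y,\eta)\in\mathbb R^{2N}$, define

$$K_u=G(D-\eta)\,G(x-y).$$

This is a multiplication operator followed by a Fourier multiplier. In dimension $N=nd$ it factors as $K_{u_1}\otimes\dots\otimes K_{u_n}$, with $u_i\in\mathbb R^{2d}$. Its properties are collected in Lemma A.1. We write $\psi_u=K_u\psi/\|K_u\psi\|$ for $u\in\mathbb R^{2d}$.

**A stable test system.** By Lemma A.1(ii) and (iv), the function $\psi_0$ satisfies $(\mathbf H_2)$. Fix a test system for $\psi_0$ as in Proposition 6.1.

Replace $\varphi_0$ by $\varphi_0+(\psi_u-\psi_0)/\pi_0$ and keep all other data. Since $P_0=\mathrm{Id}$, identity (2.2) now holds for $\psi_u$. The system is finite, and $u\mapsto\psi_u$ is continuous in the Schwartz topology. The operator (6.3) thus depends continuously on $u$ in norm.

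Consequently, there exist an open neighbourhood $U$ of $0$ and $\theta_1\in(0,1)$ such that every $\psi_u$, $u\in U$, has a test system with the same $t$ and with $\Lambda\le\theta_1(1-t)^dZ$.

**A bound for each window.** Set $B=kt^{-s}/(1-t)\ge1$. For $u=(u_1,\dots,u_n)$, let $S(u)=\{i:u_i\in U\}$. We claim that every $F\in\mathcal G_{k,s}(nd)$ satisfies

$$\Big|\Big\langle\bigotimes_{i=1}^n\psi_{u_i},F\Big\rangle\Big|^2\le B\,\theta_1^{|S(u)|}\,\|F\|^2.\tag{6.5}$$

This is immediate if $S=S(u)$ is empty, and it is Theorem 2.1 if $S=\{1,\dots,n\}$. Otherwise, denote by $z$ the variables indexed outside $S$. For each $z$, the function $F(\cdot,z)$ belongs to $\mathcal G_{k,s}(|S|d)$, so Theorem 2.1 gives

$$\Big|\Big\langle\bigotimes_{i\in S}\psi_{u_i},F(\cdot,z)\Big\rangle\Big|^2\le B\,\theta_1^{|S|}\,\|F(\cdot,z)\|^2.$$

Inequality (6.5) follows by integrating against the unit vector $\bigotimes_{i\notin S}\psi_{u_i}$ and using the Cauchy–Schwarz inequality in $z$.

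**Synthesis.** Let $f\in\mathcal G_{k,s}(nd)$. By Lemma A.1(iii), we may apply (6.5) to $F=K_uf$. Using Lemma A.1(i) twice, we obtain

$$\begin{aligned}
|\langle\psi^{\otimes n},f\rangle|^2&=\Big|\int\langle K_u\psi^{\otimes n},K_uf\rangle\,du\Big|^2\\
&\le B\Big(\int\theta_1^{|S(u)|/2}\prod_i\|K_{u_i}\psi\|\;\|K_uf\|\,du\Big)^2\\
&\le B\,\|f\|^2\int\theta_1^{|S(u)|}\prod_i\|K_{u_i}\psi\|^2\,du.
\end{aligned}$$

The function $v\mapsto\|K_v\psi\|^2$ is a positive probability density on $\mathbb R^{2d}$. Let $\rho>0$ be the mass it gives to $U$. The last integral factorizes and equals $(1-\rho+\rho\theta_1)^n$. This proves (3.1) with $\theta=1-\rho(1-\theta_1)$. ∎

### 6.4. Proof of Theorem 3.3

The operators $A=(x+\partial)/\sqrt2$ and $A^\dagger$ have weight one. They satisfy $Ae_j=\sqrt j\,e_{j-1}$ and $A^\dagger e_j=\sqrt{j+1}\,e_{j+1}$. We take

$$I=\{0,1,2,\dots\},\qquad t=\tfrac12,\qquad w(a)=|a-1|,\qquad\varphi_a=e_a,$$

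$$P_0=A,\quad\tau_0=1,\qquad\text{and}\qquad P_a=\frac{(A^\dagger)^{a-1}}{\sqrt{a!}},\quad\tau_a=2^{1-a}\quad(a\ge1).$$

Then $Z=5/2$. Moreover, $\pi_0/\tau_0=1/5$ and $\pi_b/\tau_b=2/5$ for $b\ge1$. Since $P_a^\dagger e_a=e_1$ for every $a$, condition (2.2) holds.

The nonzero vectors $P_b^\dagger e_a$ are

$$P_0^\dagger e_{l-1}=\sqrt l\,e_l\quad(l\ge1),\qquad P_b^\dagger e_{l+b-1}=\sqrt{\frac{(l+b-1)!}{l!\,b!}}\;e_l\quad(b\ge1,\ l\ge0).$$

The left-hand side of (2.3) is therefore $\sum_l\sigma_l|\langle e_l,g\rangle|^2$, where

$$\sigma_l=\frac25\sum_{b\ge1}\tau_{l+b-1}\frac{(l+b-1)!}{l!\,b!}+\frac l5\,\tau_{l-1}$$

and the last term is absent for $l=0$. In that case,

$$\sigma_0=\frac25\Big(1+\sum_{b\ge2}\frac{2^{2-b}}{b}\Big)=\frac25\,(4\log2-1)<1.$$

For $l\ge1$, the identity $\sum_{b\ge1}\binom{l+b-1}{b}2^{-b}=2^l-1$ gives

$$\sigma_l=\frac{8\,(1-2^{-l})}{5l}+\frac l5\,\tau_{l-1}.$$

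Thus $\sigma_1=\frac45+\frac15=1$ and $\sigma_2=\frac35+\frac25=1$, while $\sigma_l\le\frac8{15}+\frac3{10}<1$ for $l\ge3$.

Condition (2.3) holds with $\Lambda=1$, and $(1-t)Z=5/4$. Theorem 2.1 concludes the proof. ∎

## Appendix A. Technical results

### A.1. Gaussian windows

**Lemma A.1.** *The operators $K_u$ on $L^2(\mathbb R^N)$ have the following properties.*

(i) *For all $v,v'\in L^2$, $\int\langle K_uv,K_uv'\rangle\,du=\langle v,v'\rangle$.*

(ii) *Each $K_u$ is injective. For each $v\in L^2$, the map $u\mapsto K_uv$ is continuous with values in the Schwartz space.*

(iii) *Each $K_u$ maps $\mathcal G_{k,s}(N)$ into itself.*

(iv) *If $K_0v$ is a Gaussian, then so is $v$.*

*Proof.* (i) Since $\int G^2=1$, Plancherel's theorem gives $\int\|G(D-\eta)h\|^2\,d\eta=\|h\|^2$. Similarly, $\int\|G(\cdot-y)v\|^2\,dy=\|v\|^2$. We combine these identities and polarize.

(ii) Injectivity follows from $G>0$. The kernel of $K_u$ is

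$$(2\pi)^{-N/2}e^{i\eta\cdot(x-x')}G(x-x')\,G(x'-y).$$

It is a Schwartz function of $(x,x')$ that depends continuously on $u$. The claim follows from the Cauchy–Schwarz inequality in $x'$.

(iii) Consider the products of a Gaussian and a polynomial of degree at most $s$. This family is preserved by the Fourier transform, by its inverse, and by multiplication by a Gaussian.

(iv) If $K_0v$ is a Gaussian, the Fourier transform of $Gv$ is the exponential of a polynomial of degree at most 2. It belongs to $L^2$, so it is a Gaussian, and hence so is $Gv$. Dividing by $G$ and using $v\in L^2$ gives the claim. ∎

### A.2. Proof of Proposition 4.1

**Item (i).** The coherent-state resolution of the identity [6] gives $\psi=\int a(u)G_u\,du$, where the $G_u$ are unit-norm Gaussians and $a$ is Schwartz. Put $\xi=\int|a|$.

Then $\psi^{\otimes n}$ is the expectation of a random Gaussian of norm $\xi^n$. The average of $k$ independent copies has mean squared error at most $\xi^{2n}/k$.

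**Item (ii).** The lower bound follows from Theorem 3.3 and (2.1). For the upper bound, as $h\to0$,

$$\frac{e^{hx_1x_2}-1}{h}\,e^{-(x_1^2+x_2^2)/2}\longrightarrow x_1x_2\,e^{-(x_1^2+x_2^2)/2}\quad\text{in }L^2.$$

Thus $e_1\otimes e_1$ is a limit of sums of two Gaussians. The same holds for $e_1$, using $e^{hx}$. Taking tensor products gives $2^{\lceil n/2\rceil}$ terms.

**Item (iii).** Let $N=nd$ and $M=m^n$. We have $\Psi:=\psi^{\otimes n}=\sum_{j=1}^Me^{q_j}$, where $q_i-q_j$ is non-constant for $i\ne j$. In particular, $R_0(\Psi)\le M$.

For $i\ne j$, choose $l$ with $\partial_l(q_i-q_j)\not\equiv0$. The operator $\partial_l-\partial_lq_j$ acts by

$$pe^{q_j}\mapsto(\partial_lp)\,e^{q_j},\qquad pe^{q_i}\mapsto\big(\partial_lp+p\,\partial_l(q_i-q_j)\big)e^{q_i}.$$

Comparing degrees shows that the second image is nonzero whenever $p\ne0$.

Given a sum $\sum_jp_je^{q_j}$ with $p_i\ne0$, a product of high enough powers of these operators therefore removes all terms except the $i$-th, which stays nonzero. This has two consequences:

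- the spaces $\mathbb C[x]e^{q_i}$ are in direct sum;
- for some $r_0$ and every $i$, an operator of weight at most $r_0$ maps $\Psi$ to a nonzero element of $\mathbb C[x]e^{q_i}$.

Multiplying by polynomials, we see that for $r\ge r_0$ the space $\{P\Psi:\ P\text{ has weight at most }r\}$ has dimension at least $M\binom{N+r-r_0}{N}$.

Linear independence of finitely many distributions $P\Psi$ is witnessed by an invertible matrix of pairings with Schwartz functions. It therefore persists under small $L^2$ perturbations of $\Psi$. If $\Psi$ lies in the closure of $\mathcal G_{k,0}(N)$, Lemma 2.1 gives

$$M\binom{N+r-r_0}{N}\le k\binom{N+r}{N}.$$

Letting $r\to\infty$ yields $k\ge M$. ∎
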